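# DIFFEOMORPHISMS OF BANACH SPACES WITHOUT THE AUXILIARY FLOW

Claude

*Autonomous unpublished manuscript*

Gluing local inverses over convex sets. Short proofs of Zampieri's criteria for injectivity and for bijectivity.

## 1. Introduction

Throughout, $X$ and $Y$ are real Banach spaces and $f:X\to Y$ is a $C^1$ mapping such that

$$f'(x)\in \operatorname{Isom}(X;Y)\qquad \forall x\in X, \tag{1.1}$$

$$\sup_{\|x\|\le r}\|f'(x)^{-1}\|<+\infty\qquad \forall r>0. \tag{1.2}$$

By (1.1) and the Inverse Function Theorem, each point has an open neighbourhood which $f$ maps diffeomorphically onto an open set.

Two criteria for passing from these local inverses to a global one were given in [Zampieri, 1992]. The purpose of this note is to prove them more simply, with their original hypotheses and conclusions. They are Theorems 2.1 and 3.1 below, numbered as in that paper.

Both involve a *coercive* function, meaning a continuous $k:X\to\mathbb R_+$ which tends to $+\infty$ with $\|x\|$. For this discussion let $k$ be $C^1$; the theorems ask for less. The first criterion states that $f$ is injective, with star shaped range, if for some $x_0\in X$

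$$\sup_{x\in X}k'(x)F(x)<+\infty,\qquad\text{where}\quad F(x):=-f'(x)^{-1}\bigl(f(x)-f(x_0)\bigr). \tag{1.3}$$

The second states that $f$ is bijective if

$$\sup_{x\in X}\|k'(x)\circ f'(x)^{-1}\|<+\infty. \tag{1.4}$$

The original proof studies the equation $\dot x=F(x)$, whose right hand side is merely continuous. It takes three facts from [Gorni, 1993]:

- solutions exist, are unique, and depend continuously on the initial point;
- the basin of attraction of $x_0$ is open, and $f$ is injective on it;
- no solution starting on the boundary of the basin exists for all positive times.

The function $k$ then shows that this boundary is empty. The simplest complete account of the method known to me is [De Marco, Gorni & Zampieri, 1994]. There the continuity of the flow comes from a homotopy lifting argument, and the third fact from the invariance of the boundary. Lyapunov functions for the same flow are studied in [Gorni & Zampieri, 1994].

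Theorems of Hadamard type, where $f$ turns out to be onto, have also been proved through covering spaces [Plastock, 1974], mountain pass theorems [Katriel, 1994], and a variational principle in a space of continuous maps [Ivanov & Zlateva, 2023].

The proof below needs none of the three facts, and it lifts no homotopies. We glue the inverses of $f$ defined on convex neighbourhoods of $f(x_0)$ into one map $g$ on a star shaped open set $S$. This map is continuous by construction and its range is open, so everything reduces to showing that $g(S)$ is closed.

The set $S$ is the *maximal star* of [John, 1968]; see also [Jaramillo, Madiedo & Sánchez-González, 2013] and [Gutú, 2017]. Fact (c) below, on the behaviour of $g$ at the end of a ray, is a version of John's continuation argument, and we prove it in full. The usual way to exploit the star is to estimate $g$ *outwards* along rays, and so to show that $S$ is large. Our proof of Theorem 3.1 follows that pattern, with $k$ in place of the norm.

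Theorem 2.1 needs something else, since (1.3) bounds $k$ only *inwards* and $S$ need not be all of $Y$. For instance, $f=\arctan$ satisfies (1.3) with $x_0=0$ and $k(x)=x^2$. The step which I have not found in the literature is the following. If $g(y_n)$ converges, the inward bounds on the segments from $f(x_0)$ to $y_n$ are uniform in $n$. They therefore pass to the limiting segment, and keep it from leaving $S$.

Apart from elementary calculus, only the Inverse Function Theorem is used without proof.

## 2. Proving injectivity by gluing local inverses

For $k:X\to\mathbb R_+$ and $x,v\in X$ we write

$$D^+_vk(x):=\lim_{s\to0+}\frac{k(x+sv)-k(x)}{s}.$$

We call $k$ an *auxiliary function* if it is coercive and locally Lipschitz, and all these limits exist. Every coercive $C^1$ function is auxiliary, with $D^+_vk(x)=k'(x)v$.

> **Theorem 2.1** (Zampieri). *Let $f\in C^1(X;Y)$ satisfy (1.1) and (1.2). Suppose that, for some $x_0\in X$ and some auxiliary function $k$,*
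> $$\sup_{x\in X}D^+_{F(x)}k(x)<+\infty,\qquad\text{where}\quad F(x):=-f'(x)^{-1}\bigl(f(x)-f(x_0)\bigr). \tag{2.1}$$
> *Then $f$ is a diffeomorphism of $X$ onto the open set $f(X)$, and this set is star shaped with respect to $f(x_0)$. If $k\in C^1$, condition (2.1) is (1.3).*

**Proof.** Subtracting a constant from $f$, we assume that $f(x_0)=0$.

A *branch* on an open set $V\subseteq Y$ is a continuous map $h:V\to X$ with $f(h(y))=y$ for all $y\in V$. If $f$ maps an open set $U$ diffeomorphically onto an open set, then $h$ equals $(f|U)^{-1}$ on the open set $h^{-1}(U)$. Every point of $X$ lies in such a $U$. Hence:

**(a)** A branch $h$ is $C^1$, its range is open, and $h'(y)=f'(h(y))^{-1}$.

**(b)** Two branches on a convex open set which agree at one point are equal, since the set where they agree is both open and relatively closed.

Call a convex open set $C\ni0$ *admissible* if it carries a branch sending $0$ to $x_0$. Small balls centred at $0$ are admissible. By (b), the branches on two admissible sets agree on their intersection. So they define a single branch

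$$g:S\to X,\qquad S:=\text{the union of all admissible sets}.$$

The set $S$ is open and star shaped with respect to $0$, and $g(S)$ is open and nonempty. **It suffices to prove that $g(S)$ is closed.** Indeed, then $g(S)=X$ by connectedness, so $f(X)=S$ and $g$ is a $C^1$ inverse of $f$.

We use two more facts. Their proofs come at the end and do not depend on (2.1).

**(c)** If $y\notin S$, there is $\sigma\in(0,1]$ such that $sy\in S$ for $0\le s<\sigma$, and $g(sy)$ does not stay bounded as $s\to\sigma-$.

**(d)** If $\gamma\in C^1([0,T];X)$ and $D^+_{\dot\gamma(t)}k(\gamma(t))\le c$ for $0\le t<T$, then $k(\gamma(T))\le k(\gamma(0))+cT$.

Let $c\ge0$ be an upper bound in (2.1). For $y\in S$, the curve $\gamma(t):=g(e^{-t}y)$ is defined for all $t\ge0$, because $S$ is star shaped. By (a),

$$\dot\gamma(t)=-f'(\gamma(t))^{-1}e^{-t}y=F(\gamma(t)).$$

Thus (d), with $T=\ln(1/s)$, gives

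$$k(g(sy))\le k(g(y))+c\ln(1/s)\qquad\forall y\in S,\ \ 0<s\le1. \tag{2.2}$$

Now let $y_n\in S$ and $g(y_n)\to x$. Applying $f$, we get $y_n\to y:=f(x)$. Suppose that $y\notin S$, and take $\sigma$ from (c). For each fixed $s\in(0,\sigma)$ the map $g$ is continuous at the point $sy\in S$. So (2.2), applied to $y_n$, yields

$$k(g(sy))=\lim_{n\to\infty}k(g(sy_n))\le k(x)+c\ln(1/s). \tag{2.3}$$

The right hand side stays bounded as $s\to\sigma-$. Since $k$ is coercive, so does $g(sy)$, contrary to (c). Hence $y\in S$, and $x=\lim g(y_n)=g(y)\in g(S)$. Thus $g(S)$ is closed.

*Proof of (c).* Let $\sigma$ be the least $s\ge0$ with $sy\notin S$. It exists and lies in $(0,1]$, because $S$ is open, $0\in S$ and $y\notin S$. Put $z:=\sigma y$.

Suppose that $g(sy)$ stays bounded as $s\to\sigma-$. By (1.2), so does its derivative $f'(g(sy))^{-1}y$. Since $X$ is complete, $g(sy)$ then has a limit $p$, and $f(p)=z$.

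Choose an open $U\ni p$ which $f$ maps diffeomorphically onto an open ball $B$ centred at $z$. Choose $s\in(0,\sigma)$ with $g(sy)\in U$, and an admissible set $C\ni sy$. The branches $g|C$ and $(f|U)^{-1}$ agree at $sy$. By (b) they agree on the convex set $C\cap B$, so they define a branch on $C\cup B$ sending $0$ to $x_0$.

The open set $C\cup B$ contains the compact segment $[0,z]=[0,sy]\cup[sy,z]$. It therefore contains the open $\varepsilon$-neighbourhood of this segment for some $\varepsilon>0$. That neighbourhood is convex, hence admissible. So $z\in S$, contrary to the choice of $\sigma$.

*Proof of (d).* This is the standard mean value estimate, also used in [Zampieri, 1992]. As $k$ is locally Lipschitz,

$$k(\gamma(t+\delta))=k\bigl(\gamma(t)+\delta\dot\gamma(t)\bigr)+o(\delta)\qquad\text{as }\delta\to0+.$$

So for any $c'>c$ the continuous function $t\mapsto k(\gamma(t))-c't$ has a negative right derivative at every $t<T$. Its minimum on $[0,T]$ can only be attained at $T$. Compare its values at $T$ and $0$, and let $c'\to c$. ∎

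## 3. Proving bijectivity with the same inverse

> **Theorem 3.1** (Zampieri). *Let $f\in C^1(X;Y)$ satisfy (1.1) and (1.2). Suppose that, for some auxiliary function $k$,*
> $$\sup\bigl\{D^+_vk(x):\ x\in X,\ v=f'(x)^{-1}u,\ u\in Y,\ \|u\|=1\bigr\}<+\infty. \tag{3.1}$$
> *Then $f$ is a diffeomorphism of $X$ onto $Y$. If $k\in C^1$, condition (3.1) is equivalent to (1.4).*

**Proof.** Fix any $x_0\in X$, normalize $f(x_0)=0$, and construct $g:S\to X$ as in Section 2. Let $c\ge0$ be an upper bound in (3.1).

Suppose that some $y$ lies outside $S$. Take $\sigma$ from (c) and put $u:=y/\|y\|$. The curve $\gamma(t):=g(tu)$, $0\le t<\sigma\|y\|$, has velocity $f'(\gamma(t))^{-1}u$. So (d) gives

$$k(g(sy))\le k(x_0)+c\|y\|\qquad\text{for } 0\le s<\sigma.$$

Since $k$ is coercive, this contradicts (c). Hence $S=Y$.

It follows that $g(S)=\{x\in X: g(f(x))=x\}$ is closed. As in Section 2, $g$ is then a $C^1$ inverse of $f$, and $f(X)=S=Y$.

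The last assertion follows by taking the supremum of $k'(x)f'(x)^{-1}u$ over the unit vectors $u$. ∎

## 4. The Euclidean case

For completeness we recall from [Zampieri, 1992] why the hypotheses of Theorem 3.1 are also necessary when $X=Y=\mathbb R^n$.

Let $f$ be a diffeomorphism of $\mathbb R^n$ onto itself. Then (1.1) holds, and (1.2) follows from the compactness of closed balls. The continuous map $f^{-1}$ is bounded on bounded sets, so the $C^1$ function $k:=\ln(1+|f|^2)$ is coercive. Finally,

$$\|k'(x)\circ f'(x)^{-1}\|=\frac{2|f(x)|}{1+|f(x)|^2}\le1,$$

which gives (1.4).
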